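\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title{Distinct distance subsets on curves and varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any $n$ points on a $d$-dimensional real algebraic variety of constant degree include $\Omega(n^{\frac{2d}{3d^2+3d-2}})$ points among which no distance is repeated. This is optimal for curves, and for large $d$ it is about twice the exponent $\frac{4}{12d-3}$ of Raz~\cite{Raz}. For points in $\R^d$ we obtain the exponent $\frac{2d}{3(d-1)(d+2)}$, which improves the exponent $\frac1{3d-3}$ of Conlon, Fox, Gasarch, Harris, Ulrich, and Zbarsky~\cite{CF} for every $d\ge3$.

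The integer grid rules out any exponent larger than $1/d$. We show that the grid has such a subset of size $\Omega(n^{\frac1{d+1}})$, and that every dense set in $\R^d$ has one of size $\Omega(n^{\frac{1}{d+2\sqrt d+2}})$. For these sets the exponent is thus determined asymptotically in $d$.
\end{abstract}

\noindent{\bf AMS classification.} 52C10, 05D10.

\section{Introduction}

We return to the two problems treated by Raz~\cite{Raz}. Our main result, Theorem~\ref{main}, concerns the second of them. Both are governed by the following counts, defined for a finite set $P\subset\R^D$:
\begin{align*}
Q(P)&:=|\{(p,q,p',q')\in P^4\mid \|p-q\|=\|p'-q'\|>0\}|,\\
T(P)&:=|\{(p,q,q')\in P^3\mid \|p-q\|=\|p-q'\|>0\}|.
\end{align*}
A {\it variety of dimension $d$ and degree $r$} in $\R^D$ is a set $V=V_\C\cap\R^D$, where $V_\C\subset\C^D$ is an algebraic set whose irreducible components have dimension at most $d$ and total degree at most $r$. We call $V$ irreducible if $V_\C$ is. Implied constants may depend on $d$ and $r$, but never on $D$.

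\paragraph{Distinct distances on a curve.}
Erd\H os~\cite{Erd} asked how few distances $n$ points can span. In the plane, Guth and Katz~\cite{GK} proved the nearly tight bound $\Omega(n/\log n)$. Points on an algebraic curve span many more distances, unless the curve is of the following kind.

\begin{defi}[Charalambides~\cite{Char1}]\label{helix}
An {\it algebraic helix} is a line, or a curve which in suitable Cartesian coordinates is parameterized by
$$
x\mapsto(a_1\cos\lambda_1x,\,a_1\sin\lambda_1x,\ldots,a_k\cos\lambda_kx,\,a_k\sin\lambda_kx,\,0,\ldots,0),
$$
where $a_j>0$ and the $\lambda_j$ are positive integers with greatest common divisor $1$.
\end{defi}

For all other irreducible curves, Charalambides~\cite{Char1} proved the bound $\Omega(n^{5/4})$. The exponent was raised to $4/3$ by Pach and De Zeeuw~\cite{PdZ} in the plane and by Raz~\cite{Raz} in $\R^D$. Solymosi and Zahl~\cite{SZ} reached $3/2$ in the plane, by strengthening the Elekes--Szab\'o theorem. We need their exponent in every dimension, and as a bound on $Q(P)$.

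\begin{theorem}\label{curve}
Let $\gamma\subset\R^D$ be an irreducible curve of degree $r$ which is not an algebraic helix. Every set $P$ of $n$ points on $\gamma$ satisfies $Q(P)=O(n^{5/2})$, and hence spans $\Omega(n^{3/2})$ distinct distances.
\end{theorem}

This is an application of the theorem of~\cite{SZ}, and we claim no new exponent here. It is proved in Section~\ref{sec:curve}.

\paragraph{Subsets with all-distinct distances.}
A set has {\it all-distinct distances} if no two of its pairs are at the same distance. Let $h_d(n)$ be the largest $t$ such that any $n$ points in $\R^d$ include $t$ points with all-distinct distances. The problem of estimating $h_d(n)$ is also due to Erd\H os (see~\cite{CF}). The integer grid spans $O(n^{2/d})$ distances for $d\ge2$, so $h_d(n)=O(n^{1/d})$. On the line, $h_1(n)=\Theta(n^{1/2})$~\cite{ET,KSS}. In the plane, Clemen, F\"uhrer, and Roche-Newton~\cite{CFR} proved $h_2(n)=\Omega(n^{1/3})$, removing a logarithm from a bound of Charalambides~\cite{Char2}. Lee, Pohoata, and Zhu~\cite{LPZ} showed that $h_2(n)=O(n^{1/2-\delta})$ for some $\delta>0$. For $d\ge3$, Thiele~\cite{Thi} obtained the exponent $\frac1{3d-2}$, and the best bound we know of is $h_d(n)\ge n^{\frac1{3d-3}}(\log n)^{\Theta(1)}$, from~\cite{CF}.

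Following~\cite{CF}, we write $h_{2,d,r}(n)$ for the same quantity when the points lie on an arbitrary variety of dimension $d$ and degree $r$. The bound $\Omega(n^{\frac1{3d}})$ of~\cite{CF} was improved by Raz~\cite{Raz} to $\Omega(n^{\frac4{12d-3}})$. Our main result is the following.

\begin{theorem}\label{main}
For all $d,r\ge1$,
$$
h_{2,d,r}(n)=\Omega\left(n^{\frac{2d}{3d^2+3d-2}}\right).
$$
In particular, $h_{2,1,r}(n)=\Theta(n^{1/2})$, and the exponent exceeds $\frac{2}{3d+3}$ for every $d$.
\end{theorem}

In Euclidean space the induction can start from the plane, and gives a little more.

\begin{theorem}\label{euclid}
For all $d\ge3$, we have $h_d(n)=\Omega\left(n^{\frac{2d}{3(d-1)(d+2)}}\right)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:subsets}. The exponents compare as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$d$ & 1 & 2 & 3 & 4 & 10\\ \hline
varieties, \cite{Raz} & 4/9 & 4/21 & 4/33 & 4/45 & 4/117\\
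varieties, Theorem~\ref{main} & 1/2 & 1/4 & 3/17 & 4/29 & 5/82\\ \hline
$\R^d$, \cite{CF} & & & 1/6 & 1/9 & 1/27\\
$\R^d$, Theorem~\ref{euclid} & & & 1/5 & 4/27 & 5/81
\end{tabular}
\end{center}

\paragraph{Grids and dense sets.}
The distinct distances problem in $\R^d$ was recently settled, up to a factor $n^{o(1)}$ for $d=3$~\cite{TYZ}, and then for all $d\ge3$~\cite{OAI}. These theorems do not bound $Q(P)$. Even the bound $Q(P)=O(n^{4-2/d})$, which cannot be improved for the grid, would yield only the exponent $\frac2{3d}$ by random sampling. Theorem~\ref{main} is asymptotic to this limit. The same exponent appears in the best lower bound we know of for the grid $\{1,\ldots,N\}^d$ itself, a problem of Erd\H os and Guy~\cite{EG}. That bound is $\Omega(N^{2/3}(\log N)^{1/3})$ for $d\ge3$, and is due to Lefmann and Thiele~\cite{LT}.

We pass this limit for two classes of sets. Call a set of $n$ points in $\R^d$ {\it $K$-dense} if its largest distance is at most $Kn^{1/d}$ times its smallest distance.

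\begin{theorem}\label{dense}
(i) For $d\ge2$, the grid $\{1,\ldots,N\}^d$ contains $\Omega(N^{\frac d{d+1}})$ points with all-distinct distances.\\
(ii) For $d\ge3$, every $K$-dense set of $n$ points in $\R^d$ contains $\Omega(n^{\frac1{d+2\sqrt d+2}})$ points with all-distinct distances, with a constant depending on $d$ and $K$.
\end{theorem}

The proof is in Section~\ref{sec:dense}. It is natural to ask whether $h_{2,d,r}(n)=\Omega(n^{\frac1{d+1}})$ always holds. This is true for curves, for the plane, and for grids, but we have not proved it in general. For arbitrary sets and large $d$, our exponent is smaller than the upper bound $1/d$ by a factor of about $3/2$, where previously the factor was about $3$.

\paragraph{The technical core.}
Suppose that $P$ has no $t$ points with all-distinct distances, and that subvarieties of one dimension less contain at most $m$ points of $P$. The induction in~\cite{CF,Raz} uses the bound $|P|=O(t^3m)$. Even with the optimal bound for curves, this leads only to the exponent $\frac1{3d-1}$. We replace it by
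$$
|P|=O(t^3m^{1-1/d}+t^{3/2}m),
$$
which follows from a bound on $T(P)$ (Theorem~\ref{iso}). The proof counts pairs of points that share both a sphere and a cell of a space decomposition, and charges them to their bisector. This idea comes from the work of Solymosi and Vu~\cite{SV} on the number of distinct distances in $\R^d$. Here we make it count all isosceles triples, on any variety.

\section{Preliminary results}\label{sec:pre}

\subsection{Two ways of selecting a subset}

A set of reals is {\it Sidon} if its positive differences are all distinct. The next result was proved for integers in~\cite{KSS}; see~\cite[Section 2.1]{Raz} for the passage to reals.

\begin{theorem}[Koml\'os, Sulyok, and Szemer\'edi]\label{KSS}
Any $n$ real numbers include a Sidon set of size $\Omega(n^{1/2})$.
\end{theorem}

The second way is the deletion argument used in~\cite{Char2,LT}.

\begin{lemma}\label{delete}
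Let $P$ be a set of $n\ge2t$ points with $Q(P)\le\frac{n^4}{24t^3}$ and $T(P)\le\frac{n^3}{24t^2}$. Then $P$ contains $t$ points with all-distinct distances. Both inequalities hold if $T(P)\le\frac{n^3}{24t^3}$.
\end{lemma}

\begin{proof}
Keep each point independently with probability $2t/n$. Then delete a point from each surviving quadruple counted by $Q(P)$ and from each surviving triple counted by $T(P)$, whenever its entries are distinct. The remaining set has all-distinct distances, and its expected size is at least
$$
2t-(2t/n)^4Q(P)-(2t/n)^3T(P)\ge t.
$$
For the last claim, let $k(p,\delta)$ be the number of points of $P$ at distance $\delta>0$ from $p$. By the Cauchy--Schwarz inequality,
$$
Q(P)=\sum_\delta\Big(\sum_{p\in P}k(p,\delta)\Big)^2\le n\sum_{\delta}\sum_{p\in P}k(p,\delta)^2=nT(P).\qedhere
$$
\end{proof}

\subsection{Tools for curves}

The exceptional case of the next theorem is the one described by Raz, Sharir, and De Zeeuw~\cite{RSdZ}. We state the bound only in the range that we use.

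\begin{theorem}[Solymosi and Zahl~\cite{SZ}]\label{SZ}
Let $F\in\C[x,y,z]$ be an irreducible polynomial of constant degree that involves all three variables. At least one of the following holds.\\
(I) For every ordering of the variables, and all finite $A,B,C\subset\R$ with $|A|\le|B|\le|C|\le|B|^2$,
$$
|Z(F)\cap(A\times B\times C)|=O\big((|A||B||C|)^{4/7}+|B||C|^{1/2}\big).
$$
(II) Every point of $Z(F)$ outside some algebraic curve $Z_0$ has a neighborhood in which $Z(F)$ is given by $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0$, where the $\varphi_i$ are analytic functions with analytic inverses.
\end{theorem}

Charalambides~\cite[Section 7]{Char1} showed that an algebraic curve along which every inscribed triangle can slide is a helix (see also~\cite[Section 3.2]{Raz}). We use the following special case.

\begin{theorem}[Charalambides]\label{char}
Let $\gamma\subset\R^D$ be an irreducible curve containing an arc with a unit-speed analytic parameterization $\alpha$. If $\|\alpha(x)-\alpha(y)\|$ depends only on $x-y$, then $\gamma$ is an algebraic helix.
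\end{theorem}

\subsection{Tools for varieties}

We use B\'ezout's theorem in the following form. If an irreducible complex variety of dimension $d$ and degree $r$ is not contained in a hypersurface of degree $k$, then their intersection is empty or has pure dimension $d-1$, and has degree at most $kr$. Note that a sphere centered at a point of $V$ does not contain $V$. Neither does the bisector hyperplane of two points of $V$.

The first statement below is the partitioning theorem of Guth and Katz~\cite{GK}. For the second, see~\cite{BB} or~\cite[Theorem A.2]{ST}.

\begin{theorem}\label{GK}
Let $X\subset\R^d$ be finite and let $m\ge1$. There is a nonzero real polynomial $f$ of degree $O(m^{1/d})$ such that $\R^d\setminus Z(f)$ has $O(m)$ connected components, called cells, each containing at most $|X|/m$ points of $X$. The real zero set of any nonzero polynomial of constant degree meets $O(m^{1-1/d})$ cells.
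\end{theorem}

\section{Distinct distances on an algebraic curve}\label{sec:curve}

\begin{proof}[Proof of Theorem~\ref{curve}]
If $\gamma$ is finite, then its points are singular points of $\gamma_\C$ or lie on the intersection of $\gamma_\C$ with a distinct conjugate curve, so there are at most $r^2$ of them. Assume therefore that $\gamma$ is infinite. It then contains a regular analytic arc.

Choose a real linear function $\ell$ that is injective on $P$ and nonconstant on $\gamma$. Consider the map
$$
\Phi:\gamma_\C\times\gamma_\C\to\C^3,\qquad \Phi(p,q)=\Big(\ell(p),\,\ell(q),\,\sum_i(p_i-q_i)^2\Big).
$$
Its first two coordinates have dense image in $\C^2$. Hence the closure of its image is an irreducible surface $Z(F)$, of degree at most $2r^2$, and $F$ involves $z$. If $F$ did not involve $x$, then all but finitely many $q\in\gamma$ would have only finitely many distances to the points of $\gamma$, which is impossible. By symmetry $F$ also involves $y$. Thus Theorem~\ref{SZ} applies.

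Suppose first that (II) holds. Let $\alpha:I\to\gamma$ be a unit-speed analytic arc on which $(\ell\circ\alpha)'\ne0$, and put $\rho(x,y):=\|\alpha(x)-\alpha(y)\|^2$. Since $\|\alpha'\|=1$,
$$
\rho(x,y)=(x-y)^2-\frac12\int_y^x\!\!\int_y^x\|\alpha'(u)-\alpha'(v)\|^2\,du\,dv=(x-y)^2+(x-y)^4G(x,y),
$$
with $G$ analytic. Each of $\rho_x$ and $-\rho_y$ therefore has the form $2(x-y)(1+(x-y)^2G_i(x,y))$ with $G_i$ analytic. After shrinking $I$, the function $w:=-\rho_x/\rho_y$ extends to a positive analytic function on $I^2$. Both $\log w$ and $(\log w)_x$ vanish on the diagonal.

The set $\Phi(\alpha(I)\times\alpha(I))$ projects onto an open subset of $\R^2$, so it is not contained in $Z_0$. On some open rectangle in $I^2$ we therefore have
$$
\psi_1(x)+\psi_2(y)+\varphi_3(\rho(x,y))=0,\qquad\text{where }\psi_i:=\varphi_i\circ\ell\circ\alpha .
$$
Differentiating gives $w=-\psi_1'(x)/\psi_2'(y)$. So $(\log w)_{xy}=0$ on this rectangle, and by analyticity on all of $I^2$. It follows that $(\log w)_x$ is independent of $y$, and setting $y=x$ shows that it is zero. Hence $w(x,y)=w(y,y)=1$, that is, $\rho_x+\rho_y=0$. Then $\rho$ depends only on $x-y$, and $\gamma$ is an algebraic helix by Theorem~\ref{char}, contrary to assumption.

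So (I) holds. For $\delta>0$, let $\mu(\delta)$ be the number of ordered pairs of $P$ at squared distance $\delta$. By B\'ezout's theorem, $\mu(\delta)\le2rn$. For $k\ge1$, let $\Delta_k:=\{\delta\mid\mu(\delta)\ge k\}$ and $N_k:=|\Delta_k|\le n^2$. The surface $Z(F)$ contains at least $kN_k$ points of $\ell(P)\times\ell(P)\times\Delta_k$. The second term in (I) is $nN_k^{1/2}\le n^{8/7}N_k^{4/7}$ if $N_k\ge n$, and is $n^{3/2}$ otherwise. In both cases
$$
kN_k=O\big(n^{8/7}N_k^{4/7}+n^{3/2}\big),\qquad\text{so}\qquad k^2N_k=O\big(n^{8/3}k^{-1/3}+n^{3/2}k\big).
$$
The values with $\mu(\delta)<n^{1/2}$ contribute at most $n^{5/2}$ to $Q(P)=\sum_\delta\mu(\delta)^2$. The other values contribute at most the sum of $4k^2N_k$ over $k=2^jn^{1/2}\le2rn$, $j\ge0$, which is $O(n^{5/2})$. Finally, by the Cauchy--Schwarz inequality, $P$ spans at least $n^2(n-1)^2/Q(P)=\Omega(n^{3/2})$ distances.
\end{proof}

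\section{Distinct distance subsets}\label{sec:subsets}

\subsection{Subsets of curves}

\begin{theorem}\label{base}
For every $r\ge1$, we have $h_{2,1,r}(n)=\Theta(n^{1/2})$.
\end{theorem}

\begin{proof}
Equally spaced points on a line give the upper bound. For the lower bound, we may assume at the cost of a factor $r$ that $P$ lies on an irreducible curve $\gamma$.

If $\gamma$ is not an algebraic helix, then $Q(P)=O(n^{5/2})$ by Theorem~\ref{curve}, and $T(P)\le2rn^2$ by B\'ezout's theorem. Lemma~\ref{delete} then applies with $t=\Omega(n^{1/2})$. If $\gamma$ is a line, we use Theorem~\ref{KSS}.

Otherwise, parameterize $\gamma$ as in Definition~\ref{helix}. The parameterization is injective on $[0,2\pi)$. Let $\lambda=\lambda_j$ be the largest frequency. The $(2j-1)$st coordinate hyperplane meets $\gamma$ in exactly $2\lambda$ points, so $2\lambda\le r$. Hence at least $n/r$ points of $P$ have parameters in an interval of length $\pi/\lambda$. On this interval, the squared distance
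$$
\sum_{i=1}^k4a_i^2\sin^2\frac{\lambda_i(x-y)}2
$$
is a strictly increasing function of $|x-y|$. It remains to apply Theorem~\ref{KSS} to these parameters.
\end{proof}

\subsection{Isosceles triples on a variety}

Throughout this subsection, $V_\C$ is irreducible, of dimension exactly $d\ge2$ and degree at most $r$, and $P\subset V$ has $n$ points. Let $\Sigma$ be the set of spheres that are centered at a point of $P$ and pass through another point of $P$. Then
$$
T(P)=\sum_{\sigma\in\Sigma}|\sigma\cap P|^2.
$$
We say that a sphere {\it splits} a set if it contains some of its points but not all of them.

\begin{lemma}\label{partition}
For every $m\ge1$ there is a partition $P=P_0\cup P_1\cup\cdots\cup P_u$ such that $|P_0|=O(m)$, $2\le|P_i|\le n/m$ for $i\ge1$, and every $\sigma\in\Sigma$ splits $O(m^{1-1/d})$ of the sets $P_1,\ldots,P_u$.
\end{lemma}

\begin{proof}
We first find a linear map $\pi:\R^D\to\R^d$, and nonnegative real polynomials $g_\sigma$ on $\R^d$ of degree at most $4r$, such that
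\begin{equation}\label{exact}
g_\sigma(\pi(p))=0\iff p\in\sigma\qquad\text{for all }p\in P,\ \sigma\in\Sigma.
\end{equation}
If $D=d$, take the identity map and the squares of the equations of the spheres. Suppose $D>d$. Let $W_\sigma$ be the intersection of $V_\C$ with the complexification of $\sigma$. It has pure dimension $d-1$ and degree at most $2r$. For $p\in P\setminus\sigma$, consider the projective cone with vertex $p$ over the closure of $W_\sigma$. It has dimension at most $d$, and it meets the hyperplane at infinity ${\mathbb P}^{D-1}$ in a set of dimension at most $d-1$. The kernel of a generic $\pi$ defines a $(D-d-1)$-dimensional subspace of ${\mathbb P}^{D-1}$, which misses all these finitely many sets. Real maps are Zariski dense, so we may take $\pi$ real.

For this choice, $\pi(p)\notin\pi(W_\sigma)$ whenever $p\in P\setminus\sigma$. The kernel also misses the points at infinity of $W_\sigma$, since they lie in the cone whose vertex is the center of $\sigma$. So $\pi$ is finite on $W_\sigma$, and $\pi(W_\sigma)$ is a hypersurface in $\C^d$, defined by a polynomial $G_\sigma$ of degree at most $2r$. The polynomials $g_\sigma:=|G_\sigma|^2$ on $\R^d$ satisfy \eqref{exact}.

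Next we perturb the points, so that few of them can lie on the partitioning surface (compare the use of general position in~\cite{AMS}). Let $\eps>0$ be smaller than every nonzero value $g_\sigma(\pi(p))$. Move each $\pi(p)$ slightly to a point $p^*$, so that the $dn$ new coordinates are algebraically independent over $\Q$, and so that
$$
g_\sigma(p^*)<\eps\ \text{ if }p\in\sigma,\qquad g_\sigma(p^*)>\eps\ \text{ if }p\notin\sigma.
$$
Apply Theorem~\ref{GK} to the points $p^*$, and let $f$ be the resulting polynomial. There are $M=O(m)$ monomials of degree at most $\deg f$. The determinant of their values at $M$ points is a nonzero integer polynomial in the coordinates of these points, so it does not vanish at any $M$ of the $p^*$. Hence fewer than $M$ of the $p^*$ lie on $Z(f)$.

Each cell with at least two of the points $p^*$ defines one of the sets $P_1,\ldots,P_u$. The remaining points form $P_0$. Since there are $O(m)$ cells, $|P_0|=O(m)$. If $\sigma$ splits $P_i$, then $g_\sigma-\eps$ changes sign on the corresponding cell, and so vanishes somewhere in it. By Theorem~\ref{GK}, this happens for $O(m^{1-1/d})$ cells.
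\end{proof}

\begin{theorem}\label{iso}
Let $m,m'\ge1$. Suppose that the bisector of any two points of $P$ contains at most $m$ points of $P$, and that every $\sigma\in\Sigma$ contains at most $m'$ points of $P$. Then
$$
T(P)=O\big(n^2m^{1-1/d}+nmm'\big).
$$
\end{theorem}

\begin{proof}
Take the partition of Lemma~\ref{partition}. Write $|\sigma\cap P|=a_\sigma+b_\sigma$, where $a_\sigma$ counts the points of $\sigma$ in the sets $P_i$, $i\ge1$, that $\sigma$ splits. Thus $b_\sigma$ counts the points of $\sigma$ that lie in $P_0$ or in a set $P_i\subset\sigma$.

Each point of $P$ lies on at most $n$ spheres of $\Sigma$. Two distinct points of $P$ lie on at most $m$ of them, because the center must lie on their bisector, and the center determines the sphere. Therefore
$$
\sum_{\sigma}\sum_{i\ge1}|\sigma\cap P_i|^2\le n^2+m\sum_{i\ge1}|P_i|^2\le2n^2 .
$$
Applying the Cauchy--Schwarz inequality to the $O(m^{1-1/d})$ sets that each sphere splits, we get
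$$
\sum_\sigma a_\sigma^2=O(m^{1-1/d})\sum_{\sigma}\sum_{i\ge1}|\sigma\cap P_i|^2=O(n^2m^{1-1/d}).
$$
Each $P_i$, $i\ge1$, has at least two points, so it is contained in at most $m$ spheres of $\Sigma$. Hence
$$
\sum_\sigma b_\sigma^2\le m'\sum_\sigma b_\sigma\le m'\Big(n|P_0|+m\sum_{i\ge1}|P_i|\Big)=O(nmm').
$$
The theorem follows, since $T(P)\le2\sum a_\sigma^2+2\sum b_\sigma^2$.
\end{proof}

\begin{corollary}\label{step}
In the setting of Theorem~\ref{iso}, if $P$ has no $t$ points with all-distinct distances, then
$$
n=O\big(t^3m^{1-1/d}+t^{3/2}(mm')^{1/2}\big).
$$
\end{corollary}

\begin{proof}
If $n$ exceeds a large enough multiple of this expression, then $n\ge2t$ and $T(P)\le n^3/(24t^3)$. This contradicts Lemma~\ref{delete}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Put
$$
e_d:=\frac{3(d+1)}2-\frac1d=\frac{3d^2+3d-2}{2d}.
$$
Then $e_1=2$, and for $d\ge2$,
\begin{equation}\label{rec}
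e_d=3+\Big(1-\frac1d\Big)e_{d-1}\qquad\text{and}\qquad e_d>e_{d-1}+\frac32 .
\end{equation}
Let $P$ lie on a variety of dimension $d$ and degree $r$, and suppose that $P$ has no $t$ points with all-distinct distances. We prove that $|P|=O(t^{e_d})$ by induction on $d$, for all $r$ at once. The case $d=1$ is Theorem~\ref{base}.

Let $d\ge2$. At the cost of a factor $r$, we may assume that $P$ lies on one irreducible component. By induction, we may assume that this component has dimension exactly $d$. The bisectors and spheres in Theorem~\ref{iso} cut it in varieties of dimension $d-1$ and degree at most $2r$. By induction, each of them contains $O(t^{e_{d-1}})$ points of $P$. Corollary~\ref{step} and \eqref{rec} now give
$$
|P|=O\big(t^{3+(1-1/d)e_{d-1}}+t^{3/2+e_{d-1}}\big)=O(t^{e_d}).
$$
Hence $h_{2,d,r}(n)=\Omega(n^{1/e_d})$.\hfill\qed

\subsection{Proof of Theorem~\ref{euclid}}

Put
$$
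f_d:=\frac{3(d+1)}2-\frac3d=\frac{3(d-1)(d+2)}{2d}.
$$
Then $f_2=3$, and the numbers $f_d$ satisfy both relations in \eqref{rec}. Fix $t\ge2$. Let $R_d$ be the largest size of a set in $\R^d$ that has no $t$ points with all-distinct distances. Let $S_d$ be the same quantity for sets on a $d$-dimensional sphere. We show that
$$
S_d=O(t^{f_d}\log t)\qquad\text{and}\qquad R_d=O(t^{f_d})\qquad\text{for all }d\ge2.
$$

The bound $R_2=O(t^3)$ is the main theorem of~\cite{CFR}. For $S_2$ we argue as in~\cite{Char2}. Suppose that a set $P$ of $n=\lceil Ct^3\log t\rceil$ points on a two-dimensional sphere has no $t$ points with all-distinct distances. The Guth--Katz bound $Q(P)=O(n^3\log n)$ holds on the sphere as well~\cite{RS,Tao}. By Theorem~\ref{base}, every circle contains $O(t^2)$ points of $P$, so $T(P)=O(n^2t+nt^4)$ by Theorem~\ref{iso}. For a large constant $C$, this contradicts Lemma~\ref{delete}.

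Now let $d\ge3$. On a $d$-dimensional sphere, the bisectors and spheres of Theorem~\ref{iso} cut out subsets of $(d-1)$-dimensional spheres. In $\R^d$, they are themselves $(d-1)$-dimensional flats and spheres. So Corollary~\ref{step} gives
$$
S_d=O\big(t^3S_{d-1}^{1-1/d}+t^{3/2}S_{d-1}\big),\qquad
R_d=O\big(t^3R_{d-1}^{1-1/d}+t^{3/2}(R_{d-1}S_{d-1})^{1/2}\big).
$$
Both claims follow by induction. The strict inequality $f_d>f_{d-1}+3/2$ absorbs the logarithm in the last term.\hfill\qed

\section{Grids and dense sets}\label{sec:dense}

\subsection{Proof of Theorem~\ref{dense}(i)}

We choose points that are collinear modulo a prime $p$. Modulo $p^2$, their squared distances then behave like those on a line, where we can use a variant of the Sidon sets of Erd\H os and Tur\'an~\cite{ET}.

Let $L:=\lfloor N^{1/(d+1)}\rfloor$, which we may assume is large, and let $v:=(1,L,\ldots,L^{d-1})$. The interval $(L^d/2,L^d]$ contains two odd primes. Their product exceeds $L^{2d}/4>\|v\|^2$, so one of them, $p$, does not divide $\|v\|^2$.

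For each integer $0\le k<p/2$, put $b_k:=k+pk^2$, and let $u_k\in\{0,\ldots,p-1\}^d$ be congruent to $kv$ modulo $p$. Then $\langle v,u_k\rangle\equiv b_k\|v\|^2\pmod p$. As $z$ ranges over $\{0,\ldots,L-1\}^d$, the number $\langle v,z\rangle$ takes all the values $0,\ldots,L^d-1$, and so all residues modulo $p$. We can therefore choose such a $z_k$ for which $x_k:=u_k+pz_k$ satisfies
$$
\langle v,x_k\rangle\equiv b_k\|v\|^2\pmod{p^2}.
$$
The points $x_k$ are distinct, and there are more than $L^d/4$ of them. They lie in $\{0,\ldots,N-1\}^d$, because $pL\le N$.

The vector $y=x_j-x_k$ is congruent to $(j-k)v$ modulo $p$. By Lagrange's identity,
$$
\|v\|^2\|y\|^2-\langle v,y\rangle^2=\sum_{i<i'}(v_iy_{i'}-v_{i'}y_i)^2\equiv0\pmod{p^2}.
$$
Hence $\|x_j-x_k\|^2\equiv\|v\|^2(b_j-b_k)^2\pmod{p^2}$.

Suppose that $\|x_j-x_k\|=\|x_{j'}-x_{k'}\|>0$. Then $b_j-b_k$ and $b_{j'}-b_{k'}$ are units modulo $p^2$ with the same square. After swapping $j'$ and $k'$ if necessary, they are congruent modulo $p^2$. Reducing modulo $p$ gives $j-k=j'-k'$, since both sides lie in $(-p/2,p/2)$. It follows that $j^2-k^2\equiv j'^2-k'^2\pmod p$, and so $j+k\equiv j'+k'\pmod p$. Thus $j=j'$ and $k=k'$.\hfill\qed

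\subsection{Proof of Theorem~\ref{dense}(ii)}

We place the configuration of part (i) in a subspace of small dimension. Moving its points orthogonally to this subspace changes distances only to second order. So the points can be thickened to regions that are large enough to meet $P$.

Scale $P$ so that its smallest distance is $1$, and translate it so that $0\in P$. Let
$$
s:=\lceil\sqrt d\,\rceil<d,\qquad M:=\lfloor n^{1/(d+s)}\rfloor,\qquad\lambda:=\frac{n^{1/d}}M,\qquad a:=\frac{\lambda}{40\sqrt s\,M}.
$$
By part (i), there is a set $Y\subset\{1,\ldots,M\}^s$ of size $\Omega(M^{s/(s+1)})$ with all-distinct distances. Define
$$
B:=\{(u,w)\in\R^s\times\R^{d-s}\mid\|u\|\le a,\ \|w\|\le\lambda/4\},\qquad B_y:=(\lambda y,0)+B\quad(y\in Y).
$$
The volume of $B$ is $\Theta(a^s\lambda^{d-s})=\Theta(n/M^{d+s})=\Theta(1)$. For $z\in B_y$ and $z'\in B_{y'}$,
$$
\big|\,\|z-z'\|^2-\lambda^2\|y-y'\|^2\big|\le4\sqrt s\,M\lambda a+4a^2+\lambda^2/4<\lambda^2/2.
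$$
The squared distances of $Y$ are distinct positive integers. So the sets $B_y$ are disjoint, and points chosen from different sets $B_y$ have all-distinct distances.

Let $g(p):=Up+v$, where $U$ is a uniformly random orthogonal map, and $v$ is independent of $U$ and uniform in a ball of radius $Cn^{1/d}$ about the origin. Choose $C=C(d,K)$ so that this ball contains $B_y-Up$ for all $y$, $U$, and $p\in P$. Fix $y$, and let $X:=|g(P)\cap B_y|$. Conditionally on $U$, each $g(p)$ lies in $B_y$ with the same probability $\beta=\Theta(1/n)$, which does not depend on $U$. Thus $\E X=\Theta(1)$.

For $p\ne q$, the probability that both $g(p)$ and $g(q)$ lie in $B_y$ is at most $\beta\Pr[U(p-q)\in2B]$. The last probability is zero if $\|p-q\|>\lambda$. It is always $O((a/\|p-q\|)^s)$, since the first $s<d$ coordinates of a random unit vector have norm at most $\eta$ with probability $O(\eta^s)$. For each $p$, there are $O(2^{jd})$ points $q\in P$ with $2^j\le\|p-q\|<2^{j+1}$. Therefore
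$$
\E[X(X-1)]=O\Big(n\beta\sum_{1\le2^j\le\lambda}a^s2^{j(d-s)}\Big)=O(a^s\lambda^{d-s})=O(1),
$$
and $\Pr[X>0]\ge(\E X)^2/\E[X^2]=\Omega(1)$.

So for some $g$, the set $g(P)$ meets $\Omega(|Y|)$ of the sets $B_y$. Taking one point from each gives a subset of $P$ with all-distinct distances, of size $\Omega(n^{\frac{s}{(s+1)(d+s)}})$. This proves the theorem, because
$$
\frac{(s+1)(d+s)}s=d+s+\frac ds+1\le d+2\sqrt d+2.\eqno\qed
$$

\begin{thebibliography}{99}

\bibitem{AMS}
P. K. Agarwal, J. Matou\v sek, and M. Sharir,
On range searching with semialgebraic sets II,
{\it SIAM J. Comput.} 42 (2013), 2039--2062.

\bibitem{BB}
S. Barone and S. Basu,
Refined bounds on the number of connected components of sign conditions on a variety,
{\it Discrete Comput. Geom.} 47 (2012), 577--597.

\bibitem{Char1}
M. Charalambides,
Distinct distances on curves via rigidity,
{\it Discrete Comput. Geom.} 51 (2014), 666--701.

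\bibitem{Char2}
M. Charalambides,
A note on distinct distance subsets,
{\it J. Geom.} 104 (2013), 439--442.

\bibitem{CFR}
F. C. Clemen, J. F\"uhrer, and O. Roche-Newton,
Geometric Sidon problems, arXiv:2606.05841 (2026).

\bibitem{CF}
D. Conlon, J. Fox, W. Gasarch, D. G. Harris, D. Ulrich, and S. Zbarsky,
Distinct volume subsets,
{\it SIAM J. Discrete Math.} 29 (2015), 472--480.

\bibitem{Erd}
P. Erd\H os,
On sets of distances of $n$ points,
{\it Amer. Math. Monthly} 53 (1946), 248--250.

\bibitem{EG}
P. Erd\H os and R. K. Guy,
Distinct distances between lattice points,
{\it Elem. Math.} 25 (1970), 121--123.

\bibitem{ET}
P. Erd\H os and P. Tur\'an,
On a problem of Sidon in additive number theory, and on some related problems,
{\it J. London Math. Soc.} 16 (1941), 212--215.

\bibitem{GK}
L. Guth and N. H. Katz,
On the Erd\H os distinct distances problem in the plane,
{\it Annals Math.} 181 (2015), 155--190.

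\bibitem{KSS}
J. Koml\'os, M. Sulyok, and E. Szemer\'edi,
Linear problems in combinatorial number theory,
{\it Acta Math. Acad. Sci. Hungar.} 26 (1975), 113--121.

\bibitem{LPZ}
S. Lee, C. Pohoata, and D. G. Zhu,
The Minkowski grid has robustly many repeated distances, arXiv:2607.05374 (2026).

\bibitem{LT}
H. Lefmann and T. Thiele,
Point sets with distinct distances,
{\it Combinatorica} 15 (1995), 379--408.

\bibitem{OAI}
OpenAI,
The higher-dimensional Erd\H os distinct-distances conjecture,
preprint (2026), github.com/openai/math.

\bibitem{PdZ}
J. Pach and F. de Zeeuw,
Distinct distances on algebraic curves in the plane,
{\it Combinat. Probab. Comput.} 26 (2017), 99--117.

\bibitem{Raz}
O. E. Raz,
A note on distinct distances, arXiv:1603.00740.

\bibitem{RSdZ}
O. E. Raz, M. Sharir, and F. de Zeeuw,
Polynomials vanishing on Cartesian products: The Elekes--Szab\'o theorem revisited,
{\it Duke Math. J.} 165 (2016), 3517--3566.

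\bibitem{RS}
M. Rudnev and J. M. Selig,
On the use of the Klein quadric for geometric incidence problems in two dimensions,
{\it SIAM J. Discrete Math.} 30 (2016), 934--954.

\bibitem{ST}
J. Solymosi and T. Tao,
An incidence theorem in higher dimensions,
{\it Discrete Comput. Geom.} 48 (2012), 255--280.

\bibitem{SV}
J. Solymosi and V. H. Vu,
Near optimal bounds for the Erd\H os distinct distances problem in high dimensions,
{\it Combinatorica} 28 (2008), 113--125.

\bibitem{SZ}
J. Solymosi and J. Zahl,
Improved Elekes--Szab\'o type estimates using proximity,
{\it J. Combinat. Theory Ser. A} 201 (2024), 105813.

\bibitem{Tao}
T. Tao,
Lines in the Euclidean group $SE(2)$, blog post (2011).

\bibitem{Thi}
T. Thiele,
{\it Geometric Selection Problems and Hypergraphs},
PhD thesis, Freie Universit\"at Berlin, 1995.

\bibitem{TYZ}
J. Tidor, H.-H. H. Yu, and D. Zakharov,
The Erd\H os distinct distances problem in $\R^3$, arXiv:2608.14454 (2026).

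\end{thebibliography}
\end{document}
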